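\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\tG}{{\widetilde G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Conformal Completion via Midpoints]
{On Conformal Completion and Minimizing Geodesics\\ on Hilbert Manifolds: A Proof via Midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete Riemannian metric on a Hilbert manifold need not admit a shortest
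curve between two given points. Maier recently proved that, on a separable
Hilbert manifold, every smooth strong metric is conformal to one that is
metrically and geodesically complete and has a minimizing geodesic between any
two points of the same component.

We give a short, elementary proof of this theorem. The new metric is
$u^{-2}G$, where $u$ is a sum of standard bump functions. Comparing two almost
minimizing curves with their midpoint curve shows that a minimizing sequence
has a uniformly Cauchy subsequence. The proof uses neither the Eells--Elworthy
theorem, nor weak convergence, nor convex duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Context}

In finite dimensions, two classical results combine to give every conformal
class a representative with minimizing geodesics. Nomizu and Ozeki~\cite{NO}
provide a complete representative, and the Hopf--Rinow theorem provides the
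geodesics.

The first result extends to separable Hilbert manifolds, as Biliotti and
Mercuri showed~\cite[Theorem~2.1]{BM}. The second does not.
Grossman~\cite{Grossman} found a complete ellipsoid containing two points with
no minimizing geodesic between them, and Atkin~\cite{Atkin} found a complete
example containing two points with no geodesic between them at all. By a
theorem of Ekeland~\cite{Ekeland}, completeness does give minimizing geodesics
from a fixed point to a residual set of endpoints. Maier~\cite{Maier} showed
that a suitable conformal change gives them for all endpoints.

\subsection*{Main result}

The purpose of this article is a simpler proof of Maier's theorem
\cite[Theorem~1.1 = Theorem~3.1]{Maier}, in its full generality.

\begin{theorem}[=Theorem~\ref{thm:main}]\label{thm:intro}
For every smooth strong Riemannian metric $G$ on a separable Hilbert manifold
$\cM$ there is a smooth function $\rho\colon\cM\to(0,\infty)$ such that
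$\rho G$ is metrically and geodesically complete, and any two points of the
same connected component are joined by a length-minimizing $\rho G$-geodesic.
\end{theorem}

The argument also shows that suitably parametrized minimizing sequences have
uniformly convergent subsequences; see Proposition~\ref{prop:compact}.

\subsection*{New mechanisms and proof ideas}

The proof in~\cite{Maier} first realizes $\cM$ as an open subset of Hilbert
space by the Eells--Elworthy theorem~\cite{EE}, so that weak limits make sense.
It then constructs weakly lower semicontinuous majorants, proves that the
inverse metric is weakly upper semicontinuous, deduces weak lower
semicontinuity of an extended energy by Fenchel duality, and applies a
criterion of Bauer, Maor, and Wirth~\cite{BMW}. We replace all of these steps
by two observations.

\smallskip
\noindent\emph{A midpoint inequality that can be summed.}
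The midpoint curve of two curves at distance $\delta$ is faster than the faster
of the two by a factor of at most $1+O(\delta^2)$. A standard bump function on
a small ball is so strongly log-concave that its gain at the midpoint outweighs
this loss. The resulting inequality~\eqref{eq:bump} is homogeneous in the bump,
so it can be summed over a countable cover with arbitrarily small weights.

\smallskip
\noindent\emph{Compactness only for real-valued functions.}
The summed inequality applies to two curves along which the bumps take nearly
the same values. The scalar Arzel\`a--Ascoli theorem arranges this for a
subsequence of a minimizing sequence. That subsequence must be Cauchy, since
otherwise some midpoint curve would be shorter than the infimum.

\smallskip
From~\cite{Maier} we retain the idea of building the factor from radial
functions on countably many balls, and of letting the convexity of the squared
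Hilbert norm absorb the second-order variation of the metric. The use of
midpoints to prove that a minimizing sequence is Cauchy is classical. It
underlies the projection theorem in Hilbert space and the existence theory for
harmonic maps into nonpositively curved spaces~\cite{KS} and into small balls
of CAT(1) spaces; see~\cite{BFHMSZ}. Summing bumps with rapidly decreasing
weights is also a standard device. Our contribution is the summable inequality,
which makes the midpoint argument global without any curvature assumption.

\subsection*{Overview of the article}

Section~\ref{s:prelim} lists the textbook facts that we use.
Section~\ref{s:proof} proves the theorem. The second result of~\cite{Maier}, on
destroying metric completeness locally, is a separate statement which we
neither use nor reprove; see Remark~\ref{rem:second}.

\section{Preliminaries: Strong Metrics and Closed Embeddings}\label{s:prelim}

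As in~\cite{Maier}, the manifold $\cM$ is smooth, separable, metrizable, and
modeled on a separable real Hilbert space $\cH$. A smooth Riemannian metric $G$
is \emph{strong} if its norm $|\cdot|_G$ defines the topology of each tangent
space. Multiplication by a smooth positive function preserves this property.
Curves are piecewise $C^1$, and $d_G$ is the Riemannian distance, which is
finite exactly for points of the same component.

Every smooth strong metric has the following properties; see
\cite[Chapters~VII and~VIII]{Lang} or \cite{Klingenberg}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{f:top} The distance $d_G$ induces the topology of $\cM$.
\item\label{f:local} Every point has a neighborhood $W$ such that any
$x,y\in W$ are joined by exactly one minimizing geodesic $[0,1]\to\cM$. This
geodesic depends smoothly on $(x,y)$.
\item\label{f:reg} A curve of constant speed whose length equals the distance
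between its endpoints is a geodesic.
\item\label{f:complete} Metric completeness implies geodesic completeness.
\end{enumerate}

We also use a \emph{closed} embedding into a Hilbert space, due to
McAlpin~\cite{McAlpin}. Unlike an open embedding, it requires only a partition
of unity, and we include the argument.

\begin{lemma}[Closed embedding]\label{lem:embed}
The manifold $\cM$ is diffeomorphic to a closed smooth submanifold of a Hilbert
space $\cE$.
\end{lemma}

\begin{proof}
Open balls are diffeomorphic to $\cH$, so $\cM$ is covered by surjective charts
$\kappa_j\colon U_j\to\cH$, $j\geq1$. Let $(\chi_j)$ be a subordinate locally
finite smooth partition of unity \cite[Chapter~II, \S3]{Lang}, and define the
smooth map
\[
\iota:=\bigl(2^j\chi_j,\;2^j\chi_j\kappa_j\bigr)_{j\geq1}\colon
\cM\longrightarrow\cE:=\ell^2(\bR\oplus\cH).
\]
Write points of $\cE$ as $(t_j,z_j)_j$. On the open set $\{t_j>0\}$, the map
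$\kappa_j^{-1}(z_j/t_j)$ is a smooth left inverse of $\iota$. These sets cover
the closure of $\iota(\cM)$, because $\sum_j2^{-j}t_j=1$ there. Hence $\iota$
is an injective immersion, and $(x_n)$ converges whenever $(\iota(x_n))$ does.
\end{proof}

\section{Conformal Completion and Convergence of Minimizing Sequences}
\label{s:proof}

\begin{theorem}[=Theorem~\ref{thm:intro}]\label{thm:main}
For every smooth strong Riemannian metric $G$ on a separable Hilbert manifold
$\cM$ there is a smooth function $\rho\colon\cM\to(0,\infty)$ such that
$\rho G$ is metrically and geodesically complete, and any two points of the
same connected component are joined by a length-minimizing $\rho G$-geodesic.
\end{theorem}

By Lemma~\ref{lem:embed}, we regard $\cM$ as a closed submanifold of a Hilbert
space $(\cE,\norm{\cdot})$. The metric $G$ need not be the induced one.

If $x,y\in\cM$ are joined by exactly one minimizing $G$-geodesic, let
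$m(x,y)\in\cM$ be its midpoint. Then $m(x,y)=m(y,x)$ and $m(x,x)=x$, and $m$ is
smooth near the diagonal by~\ref{f:local}. Throughout, $v\in T_x\cM$ and
$w\in T_y\cM$ are arbitrary vectors, and $dm(v,w)$ is the differential of $m$
at $(x,y)$ applied to them.

\subsection{Construction of the conformal metric}

\begin{proposition}[A conformal metric for which midpoints shorten curves]
\label{prop:metric}
There are $1$-Lipschitz functions $\varphi_j\colon\cE\to[0,2^{-j}]$, $j\geq1$,
whose sum $u$ is smooth and positive on $\cM$, such that $\tG:=u^{-2}G$ has the
following properties for all $x,y\in\cM$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:lip} One has $\norm{x-y}\leq d_\tG(x,y)$ and
$|\log u(x)-\log u(y)|\leq d_\tG(x,y)$.
\item\label{it:mid} If
\[
\varepsilon(x,y):=\frac1{u(x)}\sum_j|\varphi_j(x)-\varphi_j(y)|<1,
\]
then $m$ is defined and smooth near $(x,y)$, and
\[
\bigl(1-\varepsilon(x,y)\bigr)\,|dm(v,w)|_\tG
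\leq e^{-\norm{x-y}^2}\max\{|v|_\tG,|w|_\tG\}.
\]
\end{enumerate}
\end{proposition}

We prepare the proof with two local lemmas. The first says that $m$ behaves
like the affine midpoint up to second order. This follows from symmetry alone.

\begin{lemma}[Midpoint estimates]\label{lem:mid}
Every $a\in\cM$ has a neighborhood $W$ as in~\ref{f:local} and a constant
$C\geq1$ such that, for $x,y\in W$,
\begin{align}
\norm{v}&\leq C|v|_G,\label{eq:norms}\\
\norm{m(x,y)-\tfrac12(x+y)}&\leq C\norm{x-y}^2,\label{eq:position}\\
|dm(v,w)|_G&\leq\bigl(1+C\norm{x-y}^2\bigr)\max\{|v|_G,|w|_G\}.
\label{eq:speed}
\end{align}
\end{lemma}

\begin{proof}
Fix a chart at $a$. Since $\cM$ is a submanifold and $G$ is strong, the chart
norm, $\norm{\cdot}$, and $|\cdot|_G$ are uniformly equivalent on tangent
vectors near $a$, and the chart distance is comparable to $\norm{x-y}$. In
particular, \eqref{eq:norms} holds.

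Let $f(x,y)$ be a smooth map into a Banach space which is symmetric in $(x,y)$
and vanishes on the diagonal. Then $f(x,y)=O(\norm{x-y}^2)$ near $(a,a)$.
Indeed, write $x=c-h$ and $y=c+h$ in the chart. The function
$t\mapsto f(c-th,c+th)$ is even and vanishes at $0$, and $d^2f$ is bounded near
$(a,a)$ by continuity. Taylor's formula gives the claim.

The choice $f=m(x,y)-\frac12(x+y)\in\cE$ yields \eqref{eq:position}.

For \eqref{eq:speed}, write $dm(v,w)=P(v,w)=P_1v+P_2w$, and take adjoints and
operator norms with respect to $G$. In the chart,
\[
f:=2PP^*-\id=2P_1P_1^*+2P_2P_2^*-\id
\]
is a smooth map into the bounded operators on $\cH$. It is symmetric, because
exchanging $x$ and $y$ exchanges $P_1$ and $P_2$. On the diagonal, $P_1=P_2$
and $P_1+P_2=\id$, so $f=0$ there. Hence
$2\norm{P}_{\mathrm{op}}^2=\norm{2PP^*}_{\mathrm{op}}\leq1+C\norm{x-y}^2$, and
\[
|P(v,w)|_G^2\leq\bigl(1+C\norm{x-y}^2\bigr)\frac{|v|_G^2+|w|_G^2}{2}.
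\]
This implies \eqref{eq:speed}.
\end{proof}

The second lemma shows that a small bump turns the loss in \eqref{eq:speed}
into a gain.

\begin{lemma}[Bump inequality]\label{lem:bump}
Let $a,W,C$ be as in Lemma~\ref{lem:mid}. Choose $0<r\leq1/(20C)$ such that
$B:=\{x\in\cM:\norm{x-a}<r\}$ lies in $W$, and define on $\cE$
\[
\varphi(x):=
\begin{cases}
\exp\bigl(-1/(r^2-\norm{x-a}^2)\bigr),&\norm{x-a}<r,\\
0,&\norm{x-a}\geq r.
\end{cases}
\]
Then, for $x,y\in B$,
\begin{equation}\label{eq:bump}
\min\{\varphi(x),\varphi(y)\}\,|dm(v,w)|_G
\leq e^{-\norm{x-y}^2}\varphi\bigl(m(x,y)\bigr)\max\{|v|_G,|w|_G\}.
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $a=0$. By symmetry, assume $\norm{y}\leq\norm{x}$, so that
the minimum is $\varphi(x)$. Put $\delta:=\norm{x-y}<2r$. The parallelogram law
gives $\norm{\frac12(x+y)}^2\leq\norm{x}^2-\delta^2/4$. By
\eqref{eq:position} and $Cr\leq1/20$,
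\[
\norm{m(x,y)}^2
\leq\norm{x}^2-\frac{\delta^2}4+2rC\delta^2+C^2\delta^4
\leq\norm{x}^2-\frac{\delta^2}8.
\]
The derivative of $s\mapsto-1/(r^2-s)$ is at most $-r^{-4}$ on $[0,r^2)$, and
$1/(8r^4)\geq1+C$. Therefore
\[
\varphi\bigl(m(x,y)\bigr)
\geq e^{\delta^2/(8r^4)}\varphi(x)
\geq e^{\delta^2}(1+C\delta^2)\,\varphi(x).
\]
Together with \eqref{eq:speed}, this proves \eqref{eq:bump}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
Since $\cM$ is second countable, it is covered by a sequence of sets $B_j$ as
in Lemma~\ref{lem:bump}, with constants $C_j$. Each derivative of each bump is
bounded on $\cE$. Let $\varphi_j$ be a positive multiple of the $j$-th bump, so
small that
\[
\sup_{\cE}\norm{d^k\varphi_j}\leq2^{-j}/C_j\qquad(0\leq k\leq j).
\]
Then $\varphi_j$ is $1$-Lipschitz, takes values in $[0,2^{-j}]$, and still
satisfies \eqref{eq:bump} on $B_j$. The series $u=\sum_j\varphi_j$ converges
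uniformly with each of its derivatives. Thus $u$ is smooth, and it is positive
on $\cM$. Note that $|v|_\tG=|v|_G/u(x)$.

\smallskip
\noindent\textbf{Item~\ref{it:lip}.}
For $v\in T_x\cM$, both $\varphi_j(x)\norm{v}$ and $|d\varphi_j(v)|$ are at
most $2^{-j}|v|_G$. This follows from \eqref{eq:norms} if $x\in B_j$, and both
quantities vanish otherwise. Summing over $j$ and dividing by $u(x)$ gives
\[
\norm{v}\leq|v|_\tG,\qquad|d(\log u)(v)|\leq|v|_\tG.
\]
Now integrate along curves.

\smallskip
\noindent\textbf{Item~\ref{it:mid}.}
Put $\varepsilon:=\varepsilon(x,y)$ and $\mu:=\max\{u(x),u(y)\}$. Then
\[
\sum_j\min\{\varphi_j(x),\varphi_j(y)\}
\geq\mu-\sum_j|\varphi_j(x)-\varphi_j(y)|
\geq(1-\varepsilon)\mu>0.
\]
So some $B_j$ contains both $x$ and $y$, and $m$ is smooth near $(x,y)$.
Inequality \eqref{eq:bump} holds at $(x,y)$ for \emph{every} $\varphi_j$,
because its left side vanishes unless $x,y\in B_j$. Summing over $j$ gives
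\[
(1-\varepsilon)\,\mu\,|dm(v,w)|_G
\leq e^{-\norm{x-y}^2}u\bigl(m(x,y)\bigr)\max\{|v|_G,|w|_G\}.
\]
Divide by $\mu\,u(m(x,y))$ and use $\mu\geq u(x),u(y)$.
\end{proof}

\subsection{Convergence of minimizing sequences}

Fix $\tG$ as in Proposition~\ref{prop:metric}.

\begin{proposition}[Compactness of minimizing sequences]\label{prop:compact}
Let $p,q\in\cM$ satisfy $0<L:=d_\tG(p,q)<\infty$. Let
$\gamma_n\colon[0,1]\to\cM$ be curves from $p$ to $q$ with
$|\dot\gamma_n|_\tG\leq L_n$, where $L_n\to L$. Then a subsequence of
$(\gamma_n)$ converges uniformly in $\cE$.
\end{proposition}

\begin{proof}
Put $\Lambda:=\sup_nL_n$. By Proposition~\ref{prop:metric}\ref{it:lip}, each
$\gamma_n$ is $\Lambda$-Lipschitz as a map into $\cE$, and
$u\circ\gamma_n\geq e^{-\Lambda}u(p)$. The functions
$\varphi_j\circ\gamma_n\colon[0,1]\to[0,2^{-j}]$ are also $\Lambda$-Lipschitz.
By the Arzel\`a--Ascoli theorem and a diagonal argument, we may pass to a
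subsequence along which they converge uniformly for each $j$. Since
$\sum_j2^{-j}<\infty$, it follows that
\[
\varepsilon_{nk}:=\sup_{t\in[0,1]}
\varepsilon\bigl(\gamma_n(t),\gamma_k(t)\bigr)\longrightarrow0
\qquad(n,k\to\infty).
\]

For large $n$ and $k$, Proposition~\ref{prop:metric}\ref{it:mid} shows that
$t\mapsto m(\gamma_n(t),\gamma_k(t))$ is a curve from $p$ to $q$, and bounds its
speed. Its $\tG$-length is at least $L$, so
\[
(1-\varepsilon_{nk})\,L
\leq\max\{L_n,L_k\}\int_0^1e^{-\norm{\gamma_n(t)-\gamma_k(t)}^2}\,dt.
\]
Hence the integral tends to $1$ as $n,k\to\infty$.

Fix $\eta>0$. The function $\norm{\gamma_n-\gamma_k}$ is $2\Lambda$-Lipschitz
and vanishes at $0$ and $1$. If it reaches $2\eta$, then it is at least $\eta$
on an interval of length $\eta/\Lambda$, and the integral is at most
$1-(1-e^{-\eta^2})\eta/\Lambda$. This is impossible for large $n$ and $k$. Thus
the subsequence is uniformly Cauchy.
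\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho:=u^{-2}$, so that $\rho G=\tG$.

\smallskip
\noindent\emph{Completeness.}
By Proposition~\ref{prop:metric}\ref{it:lip}, a $d_\tG$-Cauchy sequence is
Cauchy in $\cE$. It converges in the closed submanifold $\cM$, and hence for
$d_\tG$ by~\ref{f:top}. So $\tG$ is metrically complete, and it is geodesically
complete by~\ref{f:complete}.

\smallskip
\noindent\emph{Minimizing geodesics.}
Let $p\neq q$ lie in the same component, and put $L:=d_\tG(p,q)$. Choose curves
$\sigma_n\colon[0,1]\to\cM$ from $p$ to $q$ with $\tG$-lengths $\ell_n\to L$,
and put $L_n:=\ell_n+1/n$. In the new parameter
$L_n^{-1}\int_0^t(|\dot\sigma_n|_\tG+1/n)$, they become curves
$\gamma_n\colon[0,1]\to\cM$ of speed at most $L_n$. By
Proposition~\ref{prop:compact}, a subsequence converges uniformly to a map
$\gamma$, which takes values in $\cM$ because $\cM$ is closed.
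By~\ref{f:top},
\[
d_\tG\bigl(\gamma(s),\gamma(t)\bigr)\leq L|s-t|\qquad(s,t\in[0,1]).
\]
Since $\gamma(0)=p$ and $\gamma(1)=q$ are at distance $L$, the triangle
inequality forces equality.

Such a map is a geodesic, by the usual argument. Suppose that $\gamma([s,t])$
lies in a neighborhood as in~\ref{f:local} for $\tG$, and let $s<\tau<t$. The
broken geodesic of speed $L$ through $\gamma(s),\gamma(\tau),\gamma(t)$
realizes the distance between its endpoints. By~\ref{f:reg}, it is the unique
minimizing geodesic between them. As $\tau$ is arbitrary, $\gamma$ agrees with
that geodesic on $[s,t]$. Hence $\gamma$ is a $\tG$-geodesic of length $L$ from
$p$ to $q$.
\end{proof}

\begin{remark}[On the second result of~\cite{Maier}]\label{rem:second}
Nothing above depends on \cite[Theorem~1.2]{Maier}. We note that its proof uses
\cite[Lemma~4.8]{Maier}, whose two assertions are incompatible as printed. In
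the notation of that lemma, multiply inequality~(ii) at the point $e^{tS}x$ by
$2e^{2\delta_{\mathrm A}t}$ and integrate over $t\leq0$. Since $f_{\mathrm A}$
is bounded and $e^{tS}$ preserves the norm, this gives
$\delta_{\mathrm A}f_{\mathrm A}(x)\geq
c_{\mathrm A}/\Psi(a_{\mathrm{rad}}\norm{x}^2)$.
As $\Psi(R)\sim R\log^2R$, every curve that escapes to infinity in norm then
has infinite $G_{\mathrm A}$-length, contrary to assertion~(i). This does not
affect the proof of Theorem~\ref{thm:main} given in~\cite{Maier}.
\end{remark}

\end{document}
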